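# Rigidity of the space of monodromy data for Fuchsian $q$-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Fuchsian $q$-difference systems of any order and degree, with non-resonant and non-splitting local data. We prove that the regular functions on the space of monodromy data are exactly the holomorphic functions of slowest possible growth on the space of initial conditions. That space therefore determines its own Riemann–Hilbert correspondence. We then prove a global Torelli theorem: in dimension at least four, the space of monodromy data determines the elliptic curve and the local data, and its automorphism group is finite.

## 1. Introduction

### 1.1. Position of the problem

Let $0<|q|<1$, $\sigma_qf(x)=f(qx)$ and $E=\mathbf C^*/q^{\mathbf Z}$. We write $\equiv$ for congruence modulo $q^{\mathbf Z}$. Consider the systems
$$\sigma_qX=AX,\qquad A=A_0+\dots+A_\mu x^\mu\in\mathrm{Mat}_n(\mathbf C[x]),\qquad n\ge2,\ \mu\ge1 .$$
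Here $A_0$ and $A_\mu$ are conjugate to invertible matrices $R=\mathrm{Diag}(\rho_i)$ and $S=\mathrm{Diag}(\sigma_j)$, and $\det A$ vanishes at $x_1,\dots,x_N$, with $N=n\mu$. Our only assumptions on these *local data* are:

- **(FR)** $\prod\rho_i\equiv\prod\sigma_j\prod(-x_l)$.
- **(NR)** Each of the lists $(\rho_i)$, $(\sigma_j)$, $(x_l)$ consists of pairwise non-congruent numbers.
- **(NS)** $\prod_I\rho_i\not\equiv\prod_J\sigma_j\prod_H(-x_l)$ whenever $0<|I|=|J|<n$ and $|H|=\mu|I|$.

Following Birkhoff [Bi], Ohyama, Ramis and Sauloy [ORS] attach to a system a matrix in
$$F=\{M\in\mathrm{Mat}_n(\mathcal O(\mathbf C^*))\mid \sigma_qM=RM(Sx^\mu)^{-1},\ \det M\neq0,\ \det M(x_l)=0\text{ for all }l\}.$$
The *space of monodromy data* $\mathcal F$ is the quotient of $F$ by constant invertible diagonal matrices acting on both sides. It is a smooth affine variety of dimension $2g=(n-1)(n\mu-2)$.

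Let $\mathcal M$ be the moduli space of the systems (§2.3). It is the *space of initial conditions* of their connection preserving deformations, which give $q$-Painlevé VI for $n=\mu=2$ [JS] and the $q$-Garnier systems for $n=2$. The Riemann–Hilbert–Birkhoff correspondence is a transcendental biholomorphism $\mathcal M\to\mathcal F$. We thus have two algebraic structures on one complex manifold.

Two questions arise. For the nonlinear equation, the linear system is an auxiliary object: does the variety $\mathcal F$ depend on it, or only on $\mathcal M$? And what does $\mathcal F$ remember? In particular, does it carry anything like the braid group action on the Fricke cubic, which is the model of [ORS, §7]?

### 1.2. Results

A holomorphic function $f$ on $\mathcal M$ has *theta growth* if, for every closed subvariety $\mathcal U\subset\mathbf C^k$ and every morphism $\psi:\mathcal U\to\mathcal M$,
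$$\log^+|f(\psi(z))|=O(\log^2\|z\|)\qquad(z\to\infty).$$
This notion involves only the algebraic variety $\mathcal M$.

**Theorem A.** *Let $g\ge1$. A holomorphic function is regular on $\mathcal F$ if and only if it has theta growth on $\mathcal M$. If it satisfies the same condition with $o$ in place of $O$, it is constant.*

*Consequently every morphism $\mathcal M'\to\mathcal M$ between two such spaces, whatever their orders, degrees and values of $q$, is also a morphism $\mathcal F'\to\mathcal F$.*

The entries of $M$ are sections of line bundles on $E$. We call *standard* the isomorphisms between spaces of monodromy data obtained by composing the following operations:

1. permutations of rows and of columns, and $(R,S)\mapsto(cR,cS)$;
2. transport of the line bundles and the points $x_l$ by an isomorphism of curves $E\to E'$;
3. transposition;
4. when $\mu=1$, the Fourier–Mukai *triality* of §6.1.

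**Theorem B.** *Let $g\ge2$. Every isomorphism of algebraic varieties $\mathcal F'\to\mathcal F$ is standard. In particular $\mathcal F$ determines $n$, $\mu$, $E$, and the local data modulo $q^{\mathbf Z}$ up to these operations.*

**Corollary C.** *Let $g\ge2$. The group $\mathrm{Aut}(\mathcal F)$ is finite, and it is trivial for general local data. Every birational map $\mathcal M'\dashrightarrow\mathcal M$ which is an isomorphism in codimension one acts on monodromy data by a standard isomorphism.*

### 1.3. Earlier work

The correspondence goes back to [Bi], [Sa] and [ORS]. For $n=\mu=2$, Joshi and Roffelsen [JR] identified $\mathcal F$ with an affine Segre surface, and Ramis and Sauloy [RS] established its structure as a quotient. Bousseau, Bridgeland and Giovenzana [BBG] showed that the generic monodromy spaces of the $q$-Painlevé types are complements of elliptic curves in del Pezzo surfaces. They also describe the action of derived equivalences on monodromy data, of which triality is a case. Spaces such as $\mathcal M$ are studied by Rains [Ra]. To our knowledge, Theorem A is new even for $q$-Painlevé VI, and no Torelli theorem for $\mathcal F$ was known beyond surfaces.

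Several ideas come from elsewhere. The threshold $\log^2$ appears in Ueda's work on neighbourhoods of nodal curves [Ue]. Our inverse estimate glues model solutions, as do Deift and Zhou [DZ] and Mano [Ma]. The coordinates of §3 are of Gelfand–Tsetlin and Sklyanin type [Sk]; see [FMP] for an elliptic version. Marché and Simon [MS] computed automorphisms of ordinary character varieties through valuations at infinity, although our valuations and the way we recognize them are different.

### 1.4. Contents of this paper

Section 2 sets up the two varieties. Section 3 constructs a product chart of $\mathcal F$ and torus actions on it, the *twists*. Section 4 proves Theorem A by solving the inverse problem along a twist. Section 5 finds $g$ canonical divisors at infinity of $\mathcal F$. Section 6 uses them to recognize the twists, and then the matrix $M$, in the abstract variety. Section 7 lists open questions.

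## 2. Tools

### 2.1. Notations

A *multiplier* $T\in\mathrm{GL}(\mathcal O(\mathbf C^*))$ defines a bundle on $E$, whose sections are the solutions of $\sigma_qf=Tf$. The multiplier $cx^{-d}$ has degree $d$. Let $\mathcal A_i$ and $\mathcal B_j$ have multipliers $\rho_i$ and $\sigma_jx^\mu$. Put $\mathcal A_{\le k}=\mathcal A_1\oplus\dots\oplus\mathcal A_k$ and $\mathcal A=\mathcal A_{\le n}$, and likewise for $\mathcal B$. By (NR),
$$\mathrm{Hom}\text{ and }\mathrm{Ext}^1\text{ vanish between distinct }\mathcal A_i\text{, and between distinct }\mathcal B_j.\tag{2.1}$$

Let $L_k=\det\mathcal A_{\le k}\otimes\det\mathcal B_{\le k}^{-1}$, of degree $k\mu$. Fix a section $\Delta$ of $L_n$ with divisor $D=\sum[x_l]$. Then
$$F=\{M:\mathcal B\to\mathcal A\mid\det M\in\mathbf C^*\Delta\},\qquad\mathcal F=F/\mathbf T,$$
where $\mathbf T$ is the torus of pairs of diagonal matrices modulo scalars.

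We write $M_k$ for the upper left $k\times k$ block of $M$, $\Delta_k=\det M_k$, $D_k=\mathrm{div}\,\Delta_k$, and $M^{ij}$ for the cofactors of $M$. Since $D$ is reduced, $M(x_l)$ has corank one. Hence $M^{ij}(x_l)=c_{l,i}k_{l,j}$, where the row $c_l$ and the column $k_l$ span its left and right kernels. Finally,
$$r=(n-1)\mu,\qquad\text{so that}\qquad 2g-2=n(r-2).\tag{2.2}$$

### 2.2. The variety $\mathcal F$

**Lemma 2.1.** *Let $M\in F$ and let $\Gamma$ be a constant diagonal matrix. Suppose that the entries of $\Phi=M^{-1}\Gamma M$ are holomorphic, except perhaps the off-diagonal entries of one column $j$. Then $\Gamma$ is scalar.*

*Proof.* By (2.1), the diagonal entries of $\Phi$ are constant and the other holomorphic entries vanish. If $\Gamma$ is not scalar, take an eigenvalue $\gamma\ne\Phi_{jj}$. The sets $I=\{i\mid\Gamma_{ii}=\gamma\}$ and $J=\{i\mid\Phi_{ii}=\gamma\}$ have the same size, and $M$ maps $\bigoplus_J\mathcal B_i$ into $\bigoplus_I\mathcal A_i$. The determinant of this block divides $\Delta$, which contradicts (NS). ∎

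**Lemma 2.2.** *(i) Suppose that the first $k-1$ rows of $M_k$ are given and define a surjection $\mathcal B_{\le k}\to\mathcal A_{\le k-1}$. Then the last row and the section $\Delta_k\in H^0(L_k)$ correspond by a linear bijection. If $\Delta_k\ne0$, the inclusion of $\mathcal A_k$ induces $\mathcal A_k|_{D_k}\simeq\mathrm{coker}\,M_k$.*

*(ii) If $\Delta_k\ne0$ and $j>k$, then $\mathrm{Hom}(\mathcal B_j,\mathcal A_{\le k})\simeq\mathrm{Hom}(\mathcal B_j,\mathrm{coker}\,M_k)$.*

*Proof.* In (i), $\Delta_k$ is the restriction of the last row to the kernel of the surjection, which is a line bundle. Both bijections follow from (2.1) and the long exact sequences. The snake lemma gives the cokernel. ∎

**Proposition 2.3.** *The variety $\mathcal F$ is smooth, affine and irreducible, of dimension $2g$, and has a nowhere vanishing volume form $\Omega$. No $M^{ij}(x_l)$ vanishes identically on $F$.*

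*Proof.* Suppose that rows $\gamma_l$ satisfy $\sum_l\gamma_l\,\delta M(x_l)\,k_l=0$ for all $\delta M:\mathcal B\to\mathcal A$. By Serre duality there is a meromorphic map $\Psi:\mathcal A\to\mathcal B$ with simple poles on $D$ and residues $k_l\gamma_l$. Then $\Gamma=M\Psi$ is holomorphic, hence constant and diagonal, and $\Psi M=M^{-1}\Gamma M$ has residues $k_l\gamma_lM(x_l)$.

The differentials of the functions $\det M(x_l)$ are the forms $c_l\,\delta M(x_l)\,k_l$. A relation between them makes $\Psi M$ holomorphic, so $\Psi\in\mathbf CM^{-1}$ by Lemma 2.1. They therefore have rank $N-1$. Together with homogeneity, this shows that $\det$ is a submersion along $F$. So $F$ is smooth of dimension $n^2\mu-N+1$.

Suppose that $k_{l,j}$ vanishes on a component of $F$. At a point of that component, choose a row $\gamma$ with $\gamma M(x_l)=e_j^*$. Differentiating $M(x_l)k_l=0$ shows that $\gamma\,\delta M(x_l)\,k_l$ vanishes on the tangent space. We get a relation for which $\Psi M$ has a single pole, with residue $k_le_j^*$. The $(j,j)$ entry of this residue is zero, so $\Psi M$ is scalar by Lemma 2.1, which is absurd. Transposition gives the same result for $c_{l,i}$.

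Thus every component meets the open set where all $c_{l,n}\ne0$, that is, where the first $n-1$ rows form a surjection. By Lemma 2.2(i) this set is irreducible. It is non-empty by the construction of §3.1. Hence $F$ is irreducible.

The torus $\mathbf T$ acts freely on the affine variety $F$ by Lemma 2.1. So $\mathcal F$ is smooth and affine, of dimension $2g$. The Gelfand–Leray form $dM/d(\det M)$ on $\{\det M=\Delta\}$ is invariant under the subtorus which preserves $\det$. Contracting it with the Lie algebra of that subtorus gives $\Omega$. ∎

### 2.3. The variety $\mathcal M$

We recall the correspondence in the form we need. To reach every point of $\mathcal F$ one must allow non-trivial bundles. A *$q$-connection* is a rank $n$ bundle $\mathcal V$ on $\mathbf P^1$ with a map $A:\mathcal V\to\sigma_q^*\mathcal V(\mu\infty)$. We require that $\det A$ have divisor $\sum[x_l]$, and that the values of $A$ at $0$ and $\infty$ be conjugate to $R$ and $S$.

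The local reductions
$$A=(\sigma_qM_0)RM_0^{-1}=(\sigma_qM_\infty)Sx^\mu M_\infty^{-1}$$
are unique up to constant diagonal matrices, and $M=M_0^{-1}M_\infty$ lies in $F$ [ORS, §3.1]. Conversely, one glues two trivial bundles by $M$ along a curve which encloses $0$ and the points $q^jx_l$ for $j\ge1$, but not those for $j\le0$. This identifies $\mathcal F$ with the set of classes of $q$-connections.

Elementary transformations of $\mathcal V$, along an eigenspace at $0$ or $\infty$ or along the image of $A(x_l)$, multiply one local datum by $q^{\pm1}$. They are algebraic in families and leave $M:\mathcal B\to\mathcal A$ unchanged.

Finitely many of them at $0$ make $\mathcal V$ trivial. Indeed, pass to the kernel of an eigen-covector which is non-zero on the subbundle of maximal slope. This lowers one of the largest splitting exponents by one. Repeat until all exponents are equal, and then twist by a multiple of $[0]$.

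The $q$-connections with trivial bundle form an affine variety. It is the quotient of the polynomial matrices with $A_0=R$ by a free torus action, so the quotient map has Zariski-local sections. It is biholomorphic to an open subset of $\mathcal F$, because triviality is an open condition and Birkhoff factorization depends holomorphically on parameters.

We define $\mathcal M$ by gluing these charts, for all shifts of the local data by powers of $q$, through the elementary transformations. Thus $\mathcal M=\mathcal F$ as complex manifolds. Every algebraic family of $q$-connections defines a morphism to $\mathcal M$, and every morphism to $\mathcal M$ is Zariski-locally given by a polynomial matrix.

## 3. Minors and twists

### 3.1. A product chart

Let $u_k:\mathcal B_{k+1}\to\mathcal A_{\le k}$ be the column next to $M_k$. Let $\mathcal F^\flat\subset\mathcal F$ be the open set where, for all $k<n$, $\Delta_k\ne0$ and $(M_k,u_k)$ is surjective. By Lemma 2.2, the class of $u_k$ in $\mathrm{coker}\,M_k$ is then a nowhere vanishing section $y_k$ of $\mathcal A_k\mathcal B_{k+1}^{-1}|_{D_k}$.

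Let $Y_k$ be the variety of pairs $(D_k,y_k)$, with $D_k\in|L_k|$ and $y_k$ such a section taken modulo $\mathbf C^*$.

**Proposition 3.1.** *We have $\mathcal F^\flat\simeq Y_1\times\dots\times Y_{n-1}$. All invertible regular functions on $\mathcal F^\flat$ are constant.*

*Proof.* Apply the two parts of Lemma 2.2 alternately. They show that
$$M\mapsto(\Delta_1,y_1,\Delta_2,\dots,y_{n-1},\Delta_n)$$
is a bijective morphism of smooth varieties, hence an isomorphism. The torus $\mathbf T$ scales these $2n-1$ terms by characters which form a basis of its character group. This proves the first assertion.

If $k\mu=1$, then $Y_k$ is a point. Otherwise it is the complement of a hypersurface in a projective bundle over $|L_k|$. The hypersurface is irreducible, being the image of a projective bundle over $\{(\xi,D_k)\mid\xi\in D_k\}$. This proves the second assertion. ∎

### 3.2. Twists

Fix $k<n$, write $M=\begin{pmatrix}M_k&U\\V&W\end{pmatrix}$, and suppose that $D_k=\sum_{m=1}^{k\mu}[\xi_m]$ is reduced. By Lemma 2.2(ii) and its transpose, there are unique decompositions $U=\sum U_m$ and $V=\sum V_m$ such that $M_k^{-1}U_m$ and $V_mM_k^{-1}$ have no pole outside $\xi_m$.

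For $t\in(\mathbf C^*)^{k\mu}$, the *$k$-th twist* $M(t)$ has the blocks $M_k$ and
$$U(t)=\sum t_mU_m,\qquad V(t)=\sum t_m^{-1}V_m,\qquad W(t)=W+\sum_{m\ne p}\Bigl(\frac{t_m}{t_p}-1\Bigr)V_pM_k^{-1}U_m.$$
These are holomorphic, and the Schur complement $\Sigma=W-VM_k^{-1}U$ does not change. So $M(t)\in F$, and its class depends only on $t\in\mathbb T_k=(\mathbf C^*)^{k\mu}/\mathbf C^*$.

For general $M$, the twist multiplies $y_k(\xi_m)$ by $t_m$ and fixes all other coordinates. Indeed, the earlier coordinates depend only on $M_k$. The later ones depend only on $\Delta_k$ and $\Sigma$, by block row reduction away from $D_k$.

At the generic point of $F$, the coefficients of $M(t)$ lie in the field $\mathbf C(F)(\xi_1,\dots,\xi_{k\mu})$. Its Galois group is $\mathfrak S_{k\mu}$, and it acts on $M(t)$ as it would by permuting the $t_m$. We call this *Galois symmetry*.

### 3.3. The last twist

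Take $k=n-1$, so that $k\mu=r$. For $a,b<n$, the formula for the inverse of a block matrix gives
$$M^{nb}(t)=\sum_mt_mf_{bm},\qquad M^{an}(t)=\sum_mt_m^{-1}f^*_{am},\tag{3.1}$$
$$M^{ab}M^{nn}-M^{an}M^{nb}\ \text{ is independent of }t.\tag{3.2}$$

**Lemma 3.2.** *Let $r\ge2$, and let $M_{n-1}$ be general.*

*(i) For each $b$, the $f_{bm}$ are linearly independent. So are the $f^*_{am}$ for each $a$.*

*(ii) The map $t\mapsto M(t)$ is a closed embedding of $\mathbb T_{n-1}$ in $\mathcal F$.*

*(iii) For $t=(s,1,\dots,1,s^{-1})$ and all $a,b\le n$,*
$$\lim_{s\to\infty}\mathrm{div}\,M^{ab}(t)=[\xi_1\sigma_b/\sigma_n]+[\xi_2]+\dots+[\xi_{r-1}]+[\xi_r\rho_n/\rho_a].$$

*Proof.* By Galois symmetry, each $f_{bm}$ is non-zero. It equals $-\Delta_{n-1}(M_{n-1}^{-1}U_m)_b$, so it vanishes at $\xi_p$ for $p\ne m$. Its multiplier forces its last zero to be $\xi_m\sigma_b/\sigma_n\ne\xi_m$. Likewise, the last zero of $f^*_{am}$ is $\xi_m\rho_n/\rho_a$. This gives (i), and (iii) follows from (3.1) and (3.2).

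The functions $M_{an}(x)M^{an}(x')/\det M(x_0)$, for $x_0\notin D$, are regular on $\mathcal F$. By (i) and the independence of the $U_m$, their restrictions span all the $t_m/t_p$. This gives (ii). ∎

## 4. The growth of the correspondence

### 4.1. The direct estimate

**Proposition 4.1.** *Regular functions on $\mathcal F$ have theta growth.*

*Proof.* Let $A$ be a polynomial matrix with $A_0=R$ and coefficients bounded by $e^\delta$, where $\delta\ge1$. The matrix $Y=M_0^{-1}$ satisfies $Y(0)=1$ and $Y(x)=R^{-1}Y(qx)A(x)$. By (NR), the operators $Z\mapsto Z-q^jR^{-1}ZR$, $j\ge1$, have uniformly bounded inverses. Hence the $j$-th Taylor coefficient of $Y$ is at most $e^{O(\delta)j}$, and $Y$ is bounded on a disc of radius $e^{-O(\delta)}$. Applying the equation $O(\delta)$ times gives $\|Y\|\le e^{O(\delta^2)}$ on the unit circle.

The spectral projectors of $A_\mu$ are fixed polynomials in $A_\mu$. So $A_\mu$ is diagonalized by a matrix which, with its inverse, is at most $e^{O(\delta)}$, and the same argument applies to $M_\infty$. We get $\|M\|\le e^{O(\delta^2)}$ and $|\Delta/\det M|\le e^{O(\delta)}$. Thus each regular function on $F$ is at most $e^{O(\delta^2)}$.

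Given $\psi:\mathcal U\to\mathcal M$, cover $\mathcal U$ by finitely many sets $\{h_i\ne0\}$ on which $\psi$ is given by a polynomial matrix. By the Nullstellensatz, $\max|h_i(z)|\ge(2+\|z\|)^{-O(1)}$. So we may take $\delta=O(\log(2+\|z\|))$. ∎

### 4.2. Moderate loops

Let $\nu\to\infty$ be an integer and put $\varepsilon=|q|^\nu$. A family depending on $\nu$, and possibly on other parameters, is *moderate* if it is uniformly $O(\varepsilon^{-\kappa})$ for some $\kappa$.

Loops $\sum a_jx^j$ on the unit circle are measured by the norm $\sum\|a_j\|$. Consider families of invertible loops which are moderate together with their inverses. Let $\mathcal G_+$, $\mathcal G_-$ and $\mathcal G_0$ be the groups of such families in which the loop and its inverse have, respectively, only exponents $\ge0$, only exponents $\le0$, and exponents in a fixed bounded interval. A family $1+o(1)$ lies in $\mathcal G_+\mathcal G_-$, by the implicit function theorem.

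**Lemma 4.2.** *(i) Let $G$ be an invertible holomorphic matrix germ at $0$, and let $K\ge1$. There are $p\in\mathrm{GL}_n(\mathbf C[x])$ and a scalar germ $\phi$ with $G=\phi p \bmod x^K$. If $\det G$ is constant, then $\phi=1$. The degrees of $p^{\pm1}$ are bounded in terms of $n$ and $K$. Their coefficients are fixed polynomials in $G(0)^{-1}$ and the $K$-jet of $G$.*

*(ii) We have $\mathcal G_0\mathcal G_+\subset\mathcal G_+\mathcal G_0$ and $\mathcal G_-\mathcal G_0\subset\mathcal G_0\mathcal G_-$.*

*Proof.* (i) Divide by $G(0)$ and by $\phi=(\det G/\det G(0))^{1/n}$. The lowest non-constant term is then traceless. Remove it by a product of matrices $1+cx^jZ$, where $Z$ runs through a basis of $\mathfrak{sl}_n$ with $Z^2=0$. Then iterate.

(ii) Let $\Lambda\in\mathcal G_0$ and $G\in\mathcal G_+$. Apply (i) with $K$ larger than the sum of the pole orders of $\Lambda$ and $\Lambda^{-1}$ at $0$. Then $\Lambda Gp^{-1}\Lambda^{-1}\in\mathcal G_+$ and $\Lambda p\in\mathcal G_0$. The other inclusion is symmetric. ∎

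### 4.3. The inverse estimate

Assume $r\ge2$. After rescaling $x$ and shifting the $x_l$, we may suppose that $1<|x_l|<|q|^{-1}$. Fix $M$ with $M_{n-1}$ general. Let $M(s)$ be its last twist by $t=(s,\dots,s,1)$, with the last column divided by $s$.

**Proposition 4.3.** *There are an affine variety $\mathcal U$ and a morphism $\mathcal U\to\mathcal M$ such that, for large $\nu$, the classes of the $M(s)$ with*
$$|s|=s_\nu:=|q|^{-N(r-1)\nu^2/2}$$
*are the images of a moderate family of points of $\mathcal U$.*

*Proof.* The idea is to absorb the Gaussian factor $s$ by moving one frame $O(\nu)$ steps towards $0$ and another $O(\nu)$ steps towards $\infty$.

*Step 1: the limit.* The matrix $M(s)$ is a polynomial in $1/s$. With $U'=U_1+\dots+U_{r-1}$, its constant term is
$$M^0=\begin{pmatrix}M_{n-1}&U'\\V_r&V_rM_{n-1}^{-1}U'\end{pmatrix}.$$
Since $\det M(\xi_m)\ne0$, both $M_{n-1}^{-1}U_m$ and $V_mM_{n-1}^{-1}$ do have a pole at $\xi_m$. So $M^0$ has rank $n-1$ everywhere. Its image $\mathcal S$ is the kernel of the surjection
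$$(-V_rM_{n-1}^{-1},\,1):\mathcal A\to\mathcal A_n(\xi_r),$$
and has degree $-1$. The kernel of $M^0$ is therefore a line bundle of degree $1-N$.

All components of this surjection are non-zero, by Lemma 3.2(i). The only subsheaves of $\mathcal A$ of degree $\ge0$ are sums of some $\mathcal A_i$. Hence every non-zero subsheaf of $\mathcal S$ has degree at most $-1$, and $\mathcal S$ is stable.

A stable bundle on $E$ is determined by its rank and determinant [At]. So $\mathcal S$ is the direct image of a line bundle of degree $-1$ on $\mathbf C^*/q^{(n-1)\mathbf Z}$. It therefore has a multiplier $C(x)$ which is a cyclic permutation matrix with one entry $1$ replaced by $c_0x$.

*Step 2: two frames.* Exact sequences of bundles split over $\mathbf C^*$. We obtain $P,P'\in\mathrm{GL}_n(\mathcal O(\mathbf C^*))$ with $P^{-1}M^0P'=\mathrm{Diag}(1_{n-1},0)$ and
$$(\sigma_qP)\,T=RP,\quad T=\begin{pmatrix}C&h\\0&c_1/x\end{pmatrix};\qquad(\sigma_qP')\,T'=SP',\quad T'=\begin{pmatrix}x^{-\mu}C&0\\h'&c_2x^{r-1}\end{pmatrix}.$$

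A change of splitting replaces $h$ by $h+Cf-c_1x^{-1}\sigma_qf$. This operator on $f$ has a finite dimensional cokernel, an $\mathrm{Ext}^1$ group on $E$, and so it has closed range. By density we may take $h$ to be a Laurent polynomial, and likewise $h'$.

The choice $f=-C^{-1}h$ lowers the degree of $h$. Similarly, a change of splitting with $\sigma_qf=x^\mu h'C^{-1}$ raises the order of $h'$ at $0$. For any given $K$ we can thus arrange that
$$h=O(x^{-K})\text{ at }\infty,\qquad h'=O(x^K)\text{ at }0.$$
Below, $\kappa$ and $B$ denote constants independent of $K$.

Since $\det T$ and $\det T'$ are constant, $\det P$ and $\det P'$ are monomials. So the two holomorphic factors in their Birkhoff factorizations have constant determinant, and Lemma 4.2(i) gives
$$P=G\Lambda_1\cdot(1+O(x^{-K}))\text{ at }\infty,\qquad P'^{-1}=(1+O(x^K))\cdot\Lambda_2H\text{ at }0.\tag{4.1}$$
Here $G$ is holomorphic and invertible on $\mathbf C$, $H$ is so on $\mathbf P^1\setminus\{0\}$, and $\Lambda_i\in\mathrm{GL}_n(\mathbf C[x^{\pm1}])$. The matrix $A^G=(\sigma_qG)^{-1}RG$ is entire. It is meromorphic at $\infty$ because $T$ is, so it is a polynomial.

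Finally,
$$X:=P^{-1}M(s)P'=\begin{pmatrix}1+O(s^{-1})&O(s^{-1})\\O(s^{-1})&b/s+O(s^{-2})\end{pmatrix}.$$
Taking determinants shows that $b$ is a monomial times $\Delta$. It has no zero on the unit circle.

*Step 3: moving the frames.* Put $m=(r-1)\nu$ and
$$\Theta=T(q^{-1}x)\cdots T(q^{-m}x),\qquad\Theta'=T'(q^{\nu-1}x)\cdots T'(x).$$
Iterating the equations of $P$ and $P'$ gives
$$M(s)=R^mP(q^{-m}x)\cdot\Theta^{-1}X\Theta'^{-1}\cdot P'(q^\nu x)^{-1}S^\nu.\tag{4.2}$$

Let $\Theta_0$ and $\Theta_0'$ be the block diagonal parts of $\Theta$ and $\Theta'$. With a subscript $j$ for evaluation at $q^{-j}x$, the off-diagonal block of $\Theta_0^{-1}\Theta$ is
$$\sum_{j=1}^mC_m^{-1}\cdots C_j^{-1}\,h_j\prod_{i=j+1}^m(c_1q^i/x).$$
The $C_i^{-1}$ are bounded. So the $j$-th term is $O(B^m|q|^{Kj+(j+1)+\dots+m})$, and the exponent is at least $Km-K^2$. For large $K$ we get $\Theta_0^{-1}\Theta=1+O(\varepsilon^{K-\kappa})$. The same holds for $\Theta'\Theta_0'^{-1}$, because $x^\mu C^{-1}$ is bounded at $0$ and $r\ge2$.

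The matrices $\Theta_0$ and $\Theta_0'$ are monomial. Up to factors $\varepsilon^{\pm\kappa}$, their non-zero entries have the following norms:

| | upper block | lower block | ratio |
|---|---|---|---|
| $\Theta_0$ | $\lvert q\rvert^{-m^2/(2n-2)}$ | $\lvert q\rvert^{m^2/2}$ | $a$ |
| $\Theta_0'$ | $\lvert q\rvert^{-(r-1)\nu^2/(2n-2)}$ | $\lvert q\rvert^{(r-1)\nu^2/2}$ | $a'$ |

We have $aa'=s_\nu$, and both $a$ and $a'$ exceed every power of $\varepsilon^{-1}$.

Moreover $\Theta_0'\Theta_0$ is diagonal and independent of $x$. Indeed, its upper block is a constant times $x^{-\mu\nu}$ times a product of $m+\nu=(n-1)\mu\nu$ shifts of $C$. Its lower block has degree $(r-1)\nu-m=0$.

It follows that, for $|s|=s_\nu$ and a suitable number $\lambda=\lambda_\nu$,
$$\Theta_0^{-1}X\Theta_0'^{-1}=\lambda\bigl(\mathrm{Diag}(\Gamma,\gamma b)+O(\varepsilon^K)\bigr).\tag{4.3}$$
Here $\Gamma$ is a constant diagonal matrix, $\gamma$ is a number, and $\Gamma^{\pm1},\gamma^{\pm1}=O(\varepsilon^{-\kappa})$. Indeed, after division by $\lambda$ the two off-diagonal blocks are $O(\varepsilon^{-\kappa}/a)$ and $O(\varepsilon^{-\kappa}/a')$.

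*Step 4: factorization.* Fix $K$ large compared with $\kappa$, and factor the scalar loop as $b=b_+x^eb_-$. Insert (4.1) and (4.3) in (4.2). All error terms can be moved across $\mathrm{Diag}(\Gamma,\gamma b)$ at the cost of a factor $\varepsilon^{-2\kappa}$. So the loop standing between $\lambda R^mG(q^{-m}x)$ and $H(q^\nu x)S^\nu$ is
$$\Lambda_1(q^{-m}x)\,\mathrm{Diag}(1,b_+)\,(1+o(1))\,\mathrm{Diag}(\Gamma,\gamma x^e)\,\mathrm{Diag}(1,b_-)\,\Lambda_2(q^\nu x).$$
By Lemma 4.2(ii) it equals $g_+\Lambda g_-$, with factors in $\mathcal G_+$, $\mathcal G_0$ and $\mathcal G_-$. Thus
$$M(s)=Y_+\Lambda Y_-,\qquad Y_+=\lambda R^mG(q^{-m}x)g_+,\qquad Y_-=g_-H(q^\nu x)S^\nu.$$
This identity continues $Y_+$ and $Y_-$ holomorphically to $\mathbf C^*$.

*Step 5: the $q$-connection.* The $q$-connection with monodromy $M(s)$ has transition matrix $\Lambda$, and its matrix over $\mathbf C$ is
$$A=(\sigma_qY_+)^{-1}RY_+=\sigma_q(\Lambda Y_-)\,Sx^\mu\,(\Lambda Y_-)^{-1}.$$
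The two expressions show that $A$ is a polynomial of bounded degree. The first equals $(\sigma_qg_+)^{-1}A^G(q^{-m}x)g_+$, so $A$ is moderate.

Take for $\mathcal U$ the variety of all triples $(\Lambda,\Lambda^{-1},A)$, with these bounds on the exponents, which define a $q$-connection with our local data. It is cut out by polynomial equations and carries an algebraic family of $q$-connections. ∎

### 4.4. Proof of Theorem A

Let $f$ have theta growth. By Proposition 4.3,
$$\log^+|f(M(s))|=O(\nu^2)=O(\log s_\nu)\qquad\text{on the circles }|s|=s_\nu.$$
By Cauchy's inequalities, $f(M(s))$ has at most a pole at $s=\infty$.

Let $\mathfrak V=\mathrm{Hom}(\mathcal B,\mathcal A_{\le n-1})$, and let $\mathfrak N\subset\mathfrak V$ be the closed set of maps which are not surjective. Lemma 2.2(i) completes each point of $\mathfrak V\setminus\mathfrak N$ to a matrix of determinant $\Delta$. So $f$ becomes a holomorphic function on $\mathfrak V\setminus\mathfrak N$, homogeneous of degree zero.

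The set $\mathfrak N$ has only one component of codimension one. Indeed, it is the union of the linear spaces $\{Z\mid cZ(\xi)=0\}$, indexed by a point $\xi$ and a line of covectors $c$. These have codimension $n$ and form a vector bundle over an irreducible base. The only exceptions occur for $\mu=1$, when $c$ is a coordinate covector and $\xi$ is the fixed zero of an entry of that row. They are finite in number and have codimension $n-1\ge2$.

Let $\varrho$ be an equation of this component. Over a general $M_{n-1}$, it consists of the hyperplanes $y_{n-1}(\xi_m)=0$. Up to the action of $\mathbf T$, the curve $M(s)$ is the line $U'+U_r/s$, which meets one of these hyperplanes transversally at $s=\infty$.

The Laurent coefficients of $f$ along these lines depend holomorphically on the line. By Baire's theorem, the order of the pole is bounded by some $e$ near a general point of $\{\varrho=0\}$. By irreducibility, the same bound holds at every general point. By Hartogs' theorem $\varrho^ef$ is entire, and being homogeneous it is a polynomial. Thus $f$ is rational and holomorphic on $\mathcal F$, hence regular.

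Under the $o$ condition we get $e=0$, so $f$ is constant. The converse implication is Proposition 4.1. The last assertion of the theorem follows because pull-back by a morphism preserves theta growth and $\mathcal F$ is affine. ∎

## 5. The variety $\mathcal F$ at infinity

### 5.1. The ends

By Proposition 3.1, $\Omega$ is unique up to a constant. The *irregularity* of a function field is $\dim H^0(\Omega^1)$ on a smooth projective model.

**Definition 5.1.** An *end* of $\mathcal F$ is a divisorial valuation $\mathfrak p$ of $\mathbf C(\mathcal F)$ along which $\Omega$ has a pole, and whose residue field has irregularity one. We write $\deg_{\mathfrak p}$ for the order of pole along $\mathfrak p$.

Isomorphisms preserve ends. Let $\omega_d=(1,\dots,1,0,\dots,0)$, with $d$ ones.

**Proposition 5.2.** *There are exactly $g$ ends $\mathfrak p_{k,d}$, indexed by $0<k<n$ and $0<d<k\mu$. For a regular function $f$, $\deg_{\mathfrak p_{k,d}}f$ is the maximum of $\langle\omega_d,p\rangle$ over the exponents $p$ of $f(M(t))$, where $M(t)$ is the $k$-th twist of the generic point.*

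*Proof.* The group $H^0(\mathcal O_{D_k})^*/\mathbf C^*$ acts simply transitively on the fibre of $Y_k\to|L_k|$. Its Lie algebra $H^0(\mathcal O_{D_k})/\mathbf C$ is dual, by residues, to the tangent space $H^0(\mathcal O(D_k))/\mathbf C$ of the base. This gives a nowhere vanishing volume form on $Y_k$. By Proposition 3.1, the product of these forms is a constant multiple of $\Omega$.

Let $X_k=\{\xi\in E^{k\mu}\mid\sum[\xi_m]\in|L_k|\}$, a translate of an abelian variety. Put $X=\prod X_k$, $\mathbb T=\prod\mathbb T_k$ and $\mathfrak S=\prod\mathfrak S_{k\mu}$. The values $y_k(\xi_m)$ identify $\mathbf C(\mathcal F)$ with $\mathbf C(X\times\mathbb T)^{\mathfrak S}$. The form $\Omega$ pulls back to the invariant volume form.

Take a smooth toric compactification of $\mathbb T$. The invariant form generates the logarithmic canonical bundle of a simple normal crossing pair. Such a form has order at least $-1$ along every divisorial valuation, with equality exactly for the valuations that are monomial at the generic point of a stratum (see [KM, §2.3 and Lemma 2.45]). Here these are
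$$w_\lambda\Bigl(\sum a_pt^p\Bigr)=-\max_{a_p\ne0}\langle\lambda,p\rangle,\qquad a_p\in\mathbf C(X),$$
for the primitive cocharacters $\lambda$ of $\mathbb T$. In a finite extension, $1+\mathrm{ord}\,\Omega$ is multiplied by the ramification index. So the poles of $\Omega$ on $\mathbf C(\mathcal F)$ correspond to the $\mathfrak S$-orbits of such $\lambda$.

The residue field of $w_\lambda$ is purely transcendental over $\mathbf C(X)$, on which $\mathfrak S$ acts faithfully. Hence $w_\lambda$ is unramified, and the residue field below it is the field of invariants of the stabilizer $\mathfrak S_\lambda$. Its irregularity is
$$\dim H^0(X,\Omega^1)^{\mathfrak S_\lambda}=\sum_k\bigl(\text{number of distinct coordinates of }\lambda_k-1\bigr).$$
This equals one exactly when $\lambda$ is conjugate to some $\omega_d$ in a single factor. ∎

### 5.2. Functions with simple poles

Fix a general $x_0\in E$. Consider the non-zero regular functions on $\mathcal F$
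$$u_{ijl}=\frac{M_{ij}(x_0)M^{ij}(x_l)}{\det M(x_0)},\qquad w=\frac{\prod_iM_{ii}(x_0)}{\det M(x_0)}.$$
Let $Z_{ij}$, $Z'_{lj}$ and $Z''_{li}$ be the divisors of zeros of $M_{ij}(x_0)$, $k_{l,j}$ and $c_{l,i}$. Then
$$\mathrm{div}\,u_{ijl}=Z_{ij}+Z'_{lj}+Z''_{li},\qquad\mathrm{div}\,w=\sum_iZ_{ii}.\tag{5.1}$$
The *height* of an end is $\mathrm{ht}(\mathfrak p)=\deg_{\mathfrak p}w$.

**Proposition 5.3.** *Each $u_{ijl}$ has a simple pole along every end. The height does not depend on the numbering of rows and columns, and $\mathrm{ht}(\mathfrak p_{k,d})=n-k$.*

*Proof.* The set of ends is intrinsic, so we may renumber to have $(i,j)=(1,n)$. Under any twist, $M_{1n}$ is linear in the $t_m$. The cofactor $M^{1n}$ is linear in the $t_m^{-1}$, since the lower left block of $M(t)^{-1}$ is $-\Sigma^{-1}V(t)M_k^{-1}$. By Galois symmetry, all coefficients of these two linear forms are non-zero. So $\deg u_{1nl}=1$ at every end.

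We have $M^{ij}(x_l)=c_{l,i}k_{l,j}$. Hence each cross-ratio $M_{ij}M_{i'j'}/M_{ij'}M_{i'j}$ at $x_0$ equals the corresponding cross-ratio of the $u$'s, and has degree zero. This proves the independence of the numbering.

In the direction $\omega_d$ of the $k$-th twist, the entries of $M_k$ and of $V(t)$ have degree $0$, and those of $U(t)$ have degree $1$. By the cross-ratios, those of $W(t)$ have degree $1$. So $\mathrm{ht}(\mathfrak p_{k,d})=n-k$. ∎

## 6. The Torelli theorem

### 6.1. Triality

Let $\mu=1$. A point of $\mathcal F$ is a class of exact triangles
$$\mathcal B\to\mathcal A\to\mathcal O_D\to\mathcal B[1].$$
The components of the three arrows lie in one-dimensional spaces. Up to units, they are the $M_{ij}$, the $c_{l,i}$ and the $k_{l,j}$.

The autoequivalences of $D^b(E)$ realize all of $\mathrm{SL}_2(\mathbf Z)$ on (rank, degree), and they send stable sheaves to shifts of stable sheaves ([Mu]; see also [BBG, §2.2]). Choose $\Phi$ acting by
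$$(1,-1)\mapsto(1,0)\mapsto(0,1)\mapsto(-1,1),$$
normalized so that $\Phi\mathcal B$ is a sheaf. Then $\Phi\mathcal O_D[-1]\to\Phi\mathcal B\to\Phi\mathcal A$ is a triangle of the same kind, for new local data. These satisfy (FR), (NR) and (NS), which are statements about classes in $K_0(E)=\mathbf Z\oplus\mathrm{Pic}\,E$.

The functor $\Phi$ is invertible and linear on morphisms, so we get an isomorphism $\tau:\mathcal F\to\mathcal F^\tau$. This is *triality*. It permutes cyclically the three families of divisors $Z$, $Z'$, $Z''$.

By (5.1), the product of the functions $w$ of $\mathcal F$, $\mathcal F^\tau$ and $\mathcal F^{\tau\tau}$ has the same divisor as $\prod_iu_{iii}$. The two functions are therefore proportional, and the three heights satisfy
$$\mathrm{ht}+\mathrm{ht}^\tau+\mathrm{ht}^{\tau\tau}=n.\tag{6.1}$$

### 6.2. Newton polytopes

From now on $\varphi:\mathcal F'\to\mathcal F$ is an isomorphism and $g\ge2$. By (2.2), $r,r'\ge3$. We identify the two function fields.

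The *$(i,j)$-twist* is the last twist for a numbering in which row $i$ and column $j$ come last. By Proposition 3.1, its field of invariants $\mathbb K_{ij}$ consists of the $\mathbf T$-invariant rational functions of the submatrix complementary to $(i,j)$. The field $\mathbf C(\mathcal F)$ is purely transcendental over $\mathbb K_{ij}$, of degree $r-1$.

Fix an $(i',j')$-twist of the generic point of $\mathcal F'$, and follow it by $\varphi$. The directions $\omega_d$ give the ends $\mathfrak p_1,\dots,\mathfrak p_{r'-1}$ of height one of $\mathcal F'$.

An effective divisor $Z$ of $\mathcal F$ pulls back to the divisor of a Laurent polynomial, unique up to a monomial. By Galois symmetry, its Newton polytope is $\mathfrak S_{r'}$-invariant up to translation. Let $\Pi(Z)$ be the invariant translate in $\{\sum p_m=0\}$. The map $\Pi$ is additive for Minkowski sums. The differences between the coordinates of a vertex are integers, as one sees by comparing it with its transposes.

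Let $\varpi$ and $\varpi^*$ be the orthogonal projections of $e_1$ and $-e_{r'}$ to $\{\sum p_m=0\}$.

**Lemma 6.1.** *If $Z$ is one of $Z_{ij}$, $Z'_{lj}$, $Z''_{li}$, then $\Pi(Z)$ is the convex hull of the orbit of $\alpha(Z)\varpi+\beta(Z)\varpi^*$, where $\alpha(Z),\beta(Z)\in\{0,1\}$. Moreover*
$$\alpha(Z_{ij})+\alpha(Z'_{lj})+\alpha(Z''_{li})=1,\qquad\text{and likewise for }\beta,\tag{6.2}$$
*and the height on $\mathcal F$ satisfies*
$$\mathrm{ht}(\mathfrak p_d)=\Bigl(1-\frac d{r'}\Bigr)\sum_i\alpha(Z_{ii})+\frac d{r'}\sum_i\beta(Z_{ii}).\tag{6.3}$$

*Proof.* The Newton polytope of $u_{ijl}$ is invariant and integral. By Proposition 5.3, each $\omega_d$ has maximum $1$ on it. A non-zero decreasing integer vector, with sum zero and all partial sums at most $1$, must be $\theta=(1,0,\dots,0,-1)$. So this polytope is the convex hull of the roots $e_m-e_p$.

Every strictly dominant linear form is maximal on it at $\theta$ only. Hence each of the three summands in (5.1) has a single dominant vertex, and these three vertices add up to $\theta$. Their successive differences are non-negative integers, while those of $\theta$ are $1,0,\dots,0,1$. This gives the first assertion and (6.2).

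Formula (6.3) follows from $\langle\omega_d,\varpi\rangle=1-d/r'$ and $\langle\omega_d,\varpi^*\rangle=d/r'$. ∎

### 6.3. Recognition of the twists

**Proposition 6.2.** *We have $(n',\mu')=(n,\mu)$. After composing $\varphi$ with at most two trialities when $\mu=1$, each $\mathbb K'_{i'j'}$ equals some $\mathbb K_{ij}$.*

*Proof.* *Order and degree.* By symmetry we may assume $r'\ge r$. By (6.3), $\mathrm{ht}(\mathfrak p_d)$ is an affine function of $d$.

If it is constant, equal to $n-k$, then Proposition 5.2 gives $r'-1\le k\mu-1$. So $k=n-1$ and $r'=r$.

If it is not constant, it takes $r'-1$ distinct values. For $\mu\ge2$ there are only $n-1$ heights, so $\max(3,2n-2)\le r'\le n$, which is impossible. For $\mu=1$ the heights are $1,\dots,n-2$, so again $r'=r$.

In all cases (2.2) gives $n'=n$, and hence $\mu'=\mu$.

When $\mu=1$, each of the three heights in (6.1) is an affine map of $\{1,\dots,n-2\}$ into itself. Their slopes lie in $\{0,\pm1\}$ and add up to zero, so one of them vanishes. After trialities, we therefore have $\mathrm{ht}(\mathfrak p_d)=1$ for all $d$, as we do when $\mu\ge2$. The set $\{\mathfrak p_d\}$ does not depend on $(i',j')$, so one choice serves for all $(i',j')$.

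*The fields.* By (6.3), the matrices $(\alpha(Z_{ij}))$ and $(\beta(Z_{ij}))$ now have trace one. Fix $l$. By (6.2), either all $\alpha(Z'_{lj})$ vanish or all $\alpha(Z''_{li})$ vanish. So $(\alpha(Z_{ij}))$ is the indicator of a single row or of a single column, and in the first case $\alpha(Z'_{lj})=0$ for all $l,j$. The same holds for $\beta$.

Suppose that both are indicators of rows. Then all $\Pi(Z'_{lj})$ are points. The cross-ratios of the matrix $(k_{l,j})$ are thus monomials along the twist, and so they are constant by Galois symmetry. But these cross-ratios determine the point of $\mathcal F$: if $M$ and $\tilde M$ have the same kernels at the $x_l$, then $\tilde MM^{-1}$ is holomorphic, hence constant and diagonal. The twist would be constant, which is false. Two columns are excluded in the same way.

So we have one row $i$ and one column $j$, and $\Pi(Z_{ab})$ is a point whenever $a\ne i$ and $b\ne j$. By (6.2), the pair $(i,j)$ does not depend on $x_0$. Every $\mathbf T$-invariant Laurent monomial in values of these entries is therefore constant along the twist. Such monomials generate $\mathbb K_{ij}$, so $\mathbb K_{ij}\subset\mathbb K'_{i'j'}$. The two fields have the same transcendence degree, and $\mathbb K_{ij}$ is algebraically closed in $\mathbf C(\mathcal F)$. Hence they are equal. ∎

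### 6.4. Proof of Theorem B

*Step 1: the curves.* Let $\mathbb K=\mathbb K_{ij}=\mathbb K'_{i'j'}$. Let $\xi_m$ and $\xi'_m$ be the zeros of $M^{ij}$ and $M'^{i'j'}$. Over $\overline{\mathbb K}$, the two twist orbits are closed by Lemma 3.2(ii). Each is the closure of the geometric generic fibre, so they coincide.

We get a Galois-equivariant isomorphism between their character lattices. It preserves the Newton polytope of $u_{ijl}$, which in both lattices is the convex hull of the roots. An automorphism of the root system $A_{r-1}$ is, up to sign, a unique permutation. So after renumbering we have $t'=t^{\pm1}$, and the bijection $\xi_m\leftrightarrow\xi'_m$ is Galois-equivariant. In particular $\mathbb K(\xi_1)=\mathbb K(\xi_1')$.

By Proposition 3.1, this field is purely transcendental over $\mathbf C(\xi_1)=\mathbf C(E)$, and also over $\mathbf C(\xi_1')=\mathbf C(E')$. A rational variety has no non-constant rational map to an elliptic curve. So $\xi_1'=\iota_{i'j'}(\xi_1)$ for an isomorphism $\iota_{i'j'}:E\to E'$. By conjugation $\xi_m'=\iota_{i'j'}(\xi_m)$ for all $m$, that is,
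$$\mathrm{div}\,M'^{i'j'}=\iota_{i'j'}(\mathrm{div}\,M^{ij}).\tag{6.4}$$

*Step 2: the indices.* Renumber so that $(n,n)$ corresponds to $(n,n)$, and put $\iota=\iota_{nn}$. Transposition inverts $t$, so we may assume that $t'=t$ for this twist.

Let $(a',b')$ correspond to $(a,b)$. Take the limit of Lemma 3.2(iii) in (6.4). Since $r\ge3$, any two of the $\xi_m$ are algebraically independent, so the points must match index by index. The index $2$ gives $\iota_{a'b'}=\iota$. The indices $1$ and $r$ give
$$\iota(\xi_1\sigma_b/\sigma_n)=\iota(\xi_1)\,\sigma'_{b'}/\sigma'_n,\qquad\iota(\xi_r\rho_n/\rho_a)=\iota(\xi_r)\,\rho'_n/\rho'_{a'}.$$
By (NR), $b$ and $b'$ determine each other, and so do $a$ and $a'$. After standard isomorphisms we may thus assume that $E'=E$ and
$$\mathrm{div}\,M'^{ab}=\mathrm{div}\,M^{ab}\qquad\text{for all }a,b.\tag{6.5}$$

*Step 3: the singularities.* For $a,b<n$, consider the elliptic function
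$$\chi=\frac{M^{ab}M^{nn}}{M^{an}M^{nb}}$$
and its analogue $\chi'$. By (6.5), $\chi'=\lambda\chi$ with $\lambda\in\mathbf C(\mathcal F)^*$. On $D'$, the cofactor matrix of $M'$ has rank one and no zero entry. Hence $\chi'=1$ and $\chi=1/\lambda$ on $D'$.

Suppose that $\lambda\ne1$. By (3.2), the Laurent polynomials $M^{an}(x')M^{nb}(x')$ along the $(n,n)$-twist, for $x'\in D'$, are then all proportional. By (3.1), each of them is a product of two prime factors, which are linear forms in $t^{-1}$ and in $t$ with no zero coefficient.

On the other hand, the $f_{bm}$ are independent sections of degree $r$, and $D'$ has $N>r$ points. So the forms $M^{nb}(x')$ span a space of dimension $r\ge3$. This gives three non-associated primes dividing a product of two, which is absurd.

Therefore $\lambda=1$ for all $a,b$. The cofactor matrix of $M$ then has rank one on $D'$, so $D'=D$. By (6.5), $\mathcal A'_a\mathcal B'^{-1}_b\simeq\mathcal A_a\mathcal B_b^{-1}$ for all $a,b$. So the local data agree after some $(R,S)\mapsto(cR,cS)$.

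Finally, the ratios $M'^{ab}/M^{ab}$ do not depend on $x$, and all their cross-ratios equal one. So $M'^{-1}$ and $M^{-1}$ differ by diagonal matrices, and $\varphi$ has become the identity. ∎

### 6.5. Proof of Corollary C

The proof shows that an automorphism consists of at most two trialities, possibly a transposition, permutations, and an isomorphism of curves which matches two given non-empty divisors. There are finitely many of these.

For general data, $D$ consists of $N\ge4$ general points and is preserved only by the identity of $E$. The matrix $(\rho_i/\sigma_j)$ modulo $q^{\mathbf Z}$ has no symmetry. When $\mu=1$, the configuration $D$ is isomorphic to neither $\{\rho_i\}$ nor $\{\sigma_j\}$, which excludes triality. So the group is trivial.

Since $\mathcal F$ and $\mathcal F'$ are affine, Hartogs' theorem extends an isomorphism in codimension one $\mathcal M'\dashrightarrow\mathcal M$ to a biholomorphism. Being birational, it is an isomorphism of varieties. Now apply Theorem A and then Theorem B. ∎

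## 7. Conclusion: open questions and perspectives

**Other local data.** We used simple spectra and the Fuchsian condition throughout. The irregular systems and the multiplicities allowed in [BBG] are not treated here. A Torelli theorem for them would have to include mutations among the standard isomorphisms.

**Holomorphic rigidity.** We have not decided which standard isomorphisms are algebraic on $\mathcal M$. Nor have we decided whether every biholomorphism $\mathcal F'\to\mathcal F$ is algebraic.

**Theta functions.** Mizuno [Mi] proves that the mirror of a $q$-Painlevé surface converges and is compactified by an elliptic curve, and leaves open its relation with the monodromy variety. Theorem A suggests a route in every dimension: a series on $\mathcal M$ which converges to a holomorphic function of theta growth is automatically a polynomial in Birkhoff's invariants.
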